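\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Stable Kirchhoff rods]{Stable Kirchhoff rods: a four-vertex theorem\\ and the classification of stable twisted rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimizer; Kirchhoff rod; Morse index; writhe; knot; elastica}
\subjclass{49K05, 74K10, 74G65, 53A04}

\begin{abstract}
We find all local and global minimizers of the energy of a closed, uniform, isotropic Kirchhoff rod, for every imposed link and every ratio $c$ of twisting to bending stiffness. We first show that an equilibrium of an open rod with non-constant curvature is unstable, under any endpoint constraints, if it has more than four vertices. The number four is optimal. We then compute the Morse index of every closed equilibrium: if the curvature has $q$ periods, the index is $2q-4$ or $2q-3$, according to an explicit inequality. Consequently, no knotted ring without self-contact is stable, and stable non-planar rings exist if and only if $c>11/8$. This answers a question raised in [T.~Ivey, D.~Singer, Proc. London Math. Soc. 79 (1999), 429--450]. We also obtain the sharp lower bound for the bending energy of a closed curve in terms of its writhe modulo~$2$.
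\end{abstract}

\maketitle

\section{Introduction}

We study the minimizers of the elastic energy of a uniform, isotropic, naturally straight Kirchhoff rod. The length and the bending stiffness are normalized to one. A configuration is a map $R:[0,1]\to SO(3)$, the unit tangent of its centerline $\gamma$ is $t=\gamma'=Re_3$, and its angular velocity $\omega$ is defined by $R'x=\omega\times Rx$. The energy is
\begin{equation}\label{Phi}
\Phi(R)=\frac12\int_0^1(\kappa^2+c\chi^2)\,ds,\qquad \kappa:=|t'|=|\omega\times t|,\quad \chi:=\omega\cdot t,
\end{equation}
where $\kappa$ is the curvature, $\chi$ is the twist rate, and $c>0$ is the ratio of twisting to bending stiffness. A \emph{ring} is obtained by closing the centerline smoothly, turning one end section through a prescribed angle, and gluing the ends. Self-contact is not modelled. This does not affect the local stability of a thin ring with embedded centerline.

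Necessary and sufficient conditions for minimizers of one-dimensional problems with general endpoint constraints were given by Quittner \cite{Q}. He used them to find the exact stability region of the straight twisted rod, solving problems left open in \cite{MR}. To apply such conditions to a buckled state one has to control its Jacobi equation. This has been done for planar states, see \cite{Mad,Sach}. For spatial states the conjugate points are usually found numerically, see \cite{MRM,BB}. Some general obstructions to the stability of planar and spatial elasticae without twist are proved in \cite{MY}.

The stability problem for rings goes back to Michell, who found that the circular ring loses stability when the twisting moment $c|\chi|$ exceeds $2\sqrt3\pi$; see \cite{Gor} for the history. Langer and Singer \cite{LS85} proved that the once covered circle is the only stable closed curve if the twist energy is absent. Ivey and Singer \cite{IS}, building on \cite{LS96}, described all closed equilibria of \eqref{Phi}. These form countably many one-parameter families joining multiply covered circles, and they realize every torus knot. Ivey and Singer asked which of the non-planar ones, if any, are stable, and they analyzed the second variation at the circle and at the planar figure eight, where the critical ratio is $c=2$.

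The same problem has been much studied as a model of circular DNA, see \cite{LeB,MRM,TSC}. In particular, the value $c=11/8$, at which the first bifurcation from the circle changes direction, is known from that literature. So is the necessary condition that the link must not decrease with the writhe along a stable branch. As far as we know, the stability of non-planar rings away from bifurcation points has only been tested numerically. Knots that are held in shape by self-contact form a different problem, see \cite{Miu,RvdM} for recent progress. Stable open knots without contact are found in \cite{MGN}.

Our purpose is to solve the ring problem completely, and to give a stability restriction that holds for open rods as well. A \emph{vertex} of an equilibrium is a critical point of $\kappa^2$. We prove the following.

\vskip2mm
$\bullet$ A clamped equilibrium with non-constant curvature and $z$ interior vertices has Morse index between $z-4$ and $z$. Hence such an equilibrium can be stable only if it has at most four vertices, whatever the endpoint constraints are.

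$\bullet$ A non-circular ring in equilibrium with $2q$ vertices has index $2q-4$ if $c\geq\sigma$ and $2q-3$ if $c<\sigma$, where $\sigma$ is given by the explicit formula \eqref{sigma}.

$\bullet$ The rings with four vertices form a single branch, from the circle through the figure eight back to the circle. On its first half $\sigma$ increases strictly from $11/8$ to $2$. This yields all weak, strong and global minimizers, the degenerate cases included. None of them is knotted.
\vskip2mm

The first assertion is Theorem~\ref{thm-four} in Section~\ref{sec-Jacobi}. It uses only the symmetries of the rod, so we prove it for all isotropic constitutive laws satisfying the strengthened Legendre condition. The second is Theorem~\ref{thm-index} in Section~\ref{sec-index}. Its proof rests on a rational system of ODEs for the first integrals of a closed equilibrium, with the writhe as the independent variable. This system is an instance of the isoperiodic deformations of Grinevich and Schmidt \cite{GS}, which Calini and Ivey \cite{CI} applied to closed curves. We derive it directly for every periodic Jacobi field, and this is what gives control of the index. Section~\ref{sec-min} contains the classification (Theorem~\ref{thm-min}) and the sharp inequality between bending energy and writhe (Theorem~\ref{thm-ineq}). Two technical proofs are postponed to the Appendix. No numerical computations are used.

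\section{Preliminaries}\label{sec-prelim}

Integrals without limits are taken over $[0,1]$. We begin with the more general energy $\Phi(R)=\int g(\omega,t)\,ds$, where
\begin{equation}\label{ass}
\begin{gathered}
g\in C^\infty(\R^3\times S^2),\qquad g_{\omega\omega}\ \hbox{is positive definite},\\
g(O\omega,Ot)=g(\omega,t)\quad\hbox{for all }O\in O(3).
\end{gathered}
\end{equation}
The last condition says that $g$ depends only on $\kappa$ and $\chi$. The \emph{moment} $m:=g_\omega(\omega,t)$ is $O(3)$-equivariant, hence $m\in\operatorname{span}(\omega,t)$. The map $(\omega,t)\mapsto(m,t)$ is a diffeomorphism onto an open set.

For a variation $\exp(\eps\,\xi\times)R$ with $\xi:[0,1]\to\R^3$ we have
\[
\delta t=\xi\times t,\quad \delta\omega=\xi'+\xi\times\omega,\quad \delta g=m\cdot\xi',\quad
\delta m=\cB\xi:=g_{\omega\omega}\xi'+\xi\times m .
\]
In the \emph{clamped problem} we fix $R(0)$, $R(1)$ and $\gamma(1)-\gamma(0)=\int t$. The last constraint is regular unless $t$ is constant, and its Lagrange multiplier is the force $n\in\R^3$. The first variation of $\Phi-n\cdot\int t$ equals $\int(m\cdot\xi'+(n\times t)\cdot\xi)$, so the Euler equations are
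\begin{equation}\label{EL}
t'=\omega\times t,\qquad m'=n\times t,\qquad n'=0.
\end{equation}
The second variation is
\begin{equation}\label{Psi}
\Psi(\xi,\eta)=\int\bigl(\cB\xi\cdot\eta'+(n\times(\xi\times t))\cdot\eta\bigr)\,ds,\qquad \Psi(\xi):=\Psi(\xi,\xi),
\end{equation}
and the Jacobi equation is $(\cB\xi)'=n\times(\xi\times t)$. The test functions for the clamped problem are the $\xi\in W_0^{1,2}$ with $\int\xi\times t=0$.

\begin{definition}
An \emph{equilibrium} is a configuration satisfying \eqref{EL}. Its \emph{tension} is $u:=n\cdot t$, and a \emph{vertex} is a zero of $u'=\det(n,\omega,t)$. Its \emph{index} is the largest dimension of a space of test functions on which $\Psi$ is negative definite. A \emph{weak} or \emph{strong minimizer} is a local minimizer among the admissible configurations in the topology of $C^1$ or $C$, respectively. Minimizers need not be strict. Weak minimizers are also called \emph{stable}.
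\end{definition}

For the energy \eqref{Phi} the vertices are the critical points of $\kappa^2$, see \eqref{integrals}. An equilibrium with non-constant $t$ and positive index is not a weak minimizer, since smooth test functions are dense and the constraint is regular.

\begin{proposition}\label{prop-vert}
Assume \eqref{ass}, and consider a maximal solution of \eqref{EL} with non-constant tension.

{\rm(i)} At a vertex $s_0$ the vectors $\omega,n,t$ span a plane $\Pi$, which contains $m$. If $O$ is the reflection in $\Pi$, then $(t,m,\omega)(2s_0-s)=(Ot,Om,O\omega)(s)$.

{\rm(ii)} If there are at least two vertices, then the vertices form a progression $s_0+d\Z$, $d>0$, and there is a rotation $S$ with $Sn=n$ such that $(t,m,\omega)(s+2d)=(St,Sm,S\omega)(s)$.
\end{proposition}

\begin{proof}
The three vectors are dependent at $s_0$. If they were parallel, then $t'(s_0)=m'(s_0)=0$ and the solution would be constant. Since $O$ reverses the sign of cross products and $On=n$, the pair $(Ot,Om)(2s_0-s)$ solves \eqref{EL}. It agrees with $(t,m)$ at $s_0$, and (i) follows.

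If there are two vertices, then repeated reflections show that the solution is defined on $\R$. The set of vertices is closed, different from $\R$, and symmetric about each of its points. Hence it is a progression. We take for $S$ the product of the reflections at two consecutive vertices.
\end{proof}

In the rest of this section $\Phi$ is given by \eqref{Phi}. The tangents of closed centerlines form the Hilbert manifold
\[
\cT:=\Bigl\{t\in W^{1,2}(\R/\Z,S^2):\int t=0\Bigr\},\qquad\hbox{and we set}\quad B(t):=\frac12\int|t'|^2 .
\]
For a loop $t$ in $S^2$, let $W(t)+2\pi\in\R/4\pi\Z$ be the signed area which it encloses. By Fuller's formulas \cite{F}, $W(t)$ equals $2\pi$ times the writhe of $\gamma$ modulo $4\pi$ if $\gamma$ is closed and embedded, and
\[
W(t)-W(t^0)=\int\frac{(t^0\times t)\cdot(t^0+t)'}{1+t^0\cdot t}\,ds\qquad\hbox{if }t\neq-t^0\hbox{ everywhere}.
\]
Thus $W$ is smooth and weakly sequentially continuous in $W^{1,2}$, and
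\begin{equation}\label{dW}
\delta W(v)=-\int v\cdot(t\times t')\,ds .
\end{equation}
Given $\ell\in\R$, the set of rings with link $\ell/2\pi$ is
\[
\cM_\ell:=\Bigl\{R\in W^{1,2}([0,1],SO(3)):\ t\in\cT,\ \ W(t)+\int\chi\equiv\ell \pmod{4\pi}\Bigr\}.
\]
By the Gauss--Bonnet theorem, $W(t)+\int\chi$ modulo $2\pi$ is the angle between the two end sections. Hence $\cM_\ell$ is an open and closed part of the set of rings glued with the angle $\ell$. The test functions for $\cM_\ell$ are the periodic $\xi$ with $\int\xi\times t=0$.

We now have $m=t\times t'+\tau t$, where $\tau:=c\chi$. The critical points of $\Phi$ in the sets $\cM_\ell$ therefore correspond to the $1$-periodic solutions of
\begin{equation}\label{top}
t'=m\times t,\qquad m'=n\times t,\qquad n'=0,\qquad |t|=1,\qquad \int t=0 .
\end{equation}
We call them \emph{closed solutions}. Equivalently, $t\in\cT$ is a critical point of $B-\tau W-n\cdot\int t$ among all loops in $S^2$. Since $c$ does not appear in \eqref{top}, each closed solution is an equilibrium for every $c$ and a suitable $\ell$. Closed solutions, or elements of $\cT$, are \emph{equivalent} if they differ by a rotation and a shift of $s$. Rings are equivalent if their pairs $(t,\chi)$ differ in this way.

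The differential equations in \eqref{top} have the first integrals
\begin{equation}\label{integrals}
\tau=m\cdot t,\qquad h:=|m|^2+2u=\kappa^2+\tau^2+2u,\qquad j:=m\cdot n,\qquad f:=|n|^2 .
\end{equation}
For a closed solution $\int u=0$, so $h=b+\tau^2$ with $b:=\int\kappa^2$. We also set
\begin{equation}\label{GND}
G:=b\tau-j,\qquad N:=f-j\tau,\qquad D:=N+\tau G=f-2j\tau+b\tau^2 .
\end{equation}
Differentiating $u'=n\cdot(m\times t)$ we obtain
\begin{equation}\label{u}
u''=u^2-f+j\tau-|m|^2u=3u^2-hu-N .
\end{equation}
Integration of \eqref{u}, and the identity $t\times t'=m-\tau t$, give
\begin{equation}\label{ND}
N=3\int u^2,\qquad D=|n-\tau\,t\times t'|^2\geq u^2 .
\end{equation}

If $N=0$, then $u=0$ and $\kappa$ is constant. In that case $t$ lies in a plane: in $n^\perp$ if $n\ne0$, and in $m^\perp$ if $n=0$, because then $t$ rotates about the constant vector $m$ and has mean zero. So the centerline is a $k$-fold circle, and if $e$ is its binormal, then
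\begin{equation}\label{circle}
\kappa=2\pi k,\quad m=\kappa e+\tau t,\quad n=\tau\kappa e,\quad G=N=0,\quad W=2\pi(k-1).
\end{equation}
All other closed solutions are called \emph{non-circular}. They satisfy $0<N\leq3D$. The zeros of $u'$ are then simple, by uniqueness for \eqref{u}. We denote their number in $\R/\Z$ by $2q$. By Proposition~\ref{prop-vert}, they are alternately global maxima and minima of $u$, and $1/q$ is the least period of $\kappa$.

Finally we eliminate the twist. For $R\in\cM_\ell$ the real number $w(R):=\ell-\int\chi$ represents $W(t)$, and
\begin{equation}\label{split}
\Phi(R)=B(t)+\frac c2\bigl(\ell-w(R)\bigr)^2+\frac c2\int\chi_0^2,\qquad \chi_0:=\chi-\int\chi .
\end{equation}
The loop $t$, the function $\chi_0$ and the angle of $R(0)$ about $t(0)$ are independent local coordinates in $\cM_\ell$. Hence the index of a ring in equilibrium equals the index of the form $Q+c\,(\delta W)^2$ in the space $T$, where
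\begin{equation}\label{Q}
\begin{aligned}
Q(v)&:=\int\bigl(|v'|^2+\tau\,v\cdot(t\times v')+(u-\kappa^2)|v|^2\bigr)\,ds,\\
T&:=\Bigl\{v\in W^{1,2}(\R/\Z,\R^3):v\cdot t=0,\ \int v=0\Bigr\}.
\end{aligned}
\end{equation}
Here $Q$ is the second variation of $B-\tau W-n\cdot\int t$. The next computation is classical, cf.~\cite{Gor,IS}.

\begin{proposition}\label{prop-circle}
A $k$-fold circle has index $2\,\#\{l\geq1: l\neq k,\ (2\pi l)^2<h\}$. In particular, it is unstable if $k\geq2$. If $h=(2\pi q)^2$ for an integer $q>k$, then every subspace of $T$ on which $Q\leq0$ has dimension at most $2q+1$.
\end{proposition}

\begin{proof}
Write $v=\alpha\,e\times t+\beta e$. Then $v\in T$ means that $\int\beta=0$ and that $\alpha$ has no $k$-th harmonic. We have $\delta W=0$ on $T$, and
\[
Q(v)=\int\bigl((\alpha'+\tau\beta)^2+(\beta')^2-h\beta^2\bigr)\,ds .
\]
The harmonics of orders $0$ and $k$ contribute null spaces of dimensions $1$ and $2$. Each other order $l$ contributes two positive directions, and two directions with the sign of $(2\pi l)^2-h$.
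\end{proof}

\section{Jacobi theory and the four-vertex theorem}\label{sec-Jacobi}

In this section $g$ is any function satisfying \eqref{ass}.

\begin{theorem}\label{thm-four}
Let $R$ be an equilibrium with non-constant tension and with exactly $z$ vertices in $(0,1)$. Then its index for the clamped problem satisfies
\[
z-4\leq\ind R\leq z .
\]
In particular, if $z\geq5$, then $R$ is not a weak minimizer for the clamped problem, nor for any problem with weaker endpoint constraints.
\end{theorem}

The shift of $s$, the rotation about $n$, and the rotation of all cross sections by the same angle map equilibria to equilibria with the same force. They produce three solutions $J_i$ of the Jacobi equation, with $\mu_i:=\cB J_i$ given by
\begin{equation}\label{J}
J_1=\omega,\quad J_2=n,\quad J_3=t,\qquad \mu_1=n\times t,\quad\mu_2=n\times m,\quad\mu_3=0 .
\end{equation}
Their determinant is $-u'$, so the vertices will play the role of conjugate points. We need the following form of Jacobi's identity. Let $s_1<\dots<s_z$ be the vertices in $(0,1)$, and let $\Pi_1,\dots,\Pi_z$ be the planes from Proposition~\ref{prop-vert}.

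\begin{proposition}\label{prop-Picone}
Let $\xi\in W^{1,2}_0$. Assume that $\xi=\sum_iy_iJ_i$, where $y$ is of class $W^{1,2}$ on each component of $(0,1)\setminus\{s_1,\dots,s_z\}$. Then
\[
\Psi(\xi)=\int\zeta\cdot g_{\omega\omega}\zeta\,ds,\qquad\hbox{where }\ \zeta:=\sum_iy_i'J_i\ \hbox{ on each component}.
\]
\end{proposition}

\begin{proof}
Set $\mu:=\sum_iy_i\mu_i$. On each component we have
\[
\cB\xi=g_{\omega\omega}\zeta+\mu,\qquad n\times(\xi\times t)=\sum_iy_i\mu_i'=\mu'-\sum_iy_i'\mu_i .
\]
Since $g_{\omega\omega}\xi'=\cB\xi-\xi\times m$, the integrand in \eqref{Psi} equals
\[
\zeta\cdot g_{\omega\omega}\zeta+(\mu\cdot\xi)'+\sum_{i,k}y_i'y_k\bigl(J_i\cdot\mu_k-J_k\cdot\mu_i-\det(J_i,J_k,m)\bigr).
\]
Each bracket in the last sum vanishes by \eqref{J} and $\det(\omega,t,m)=0$. The one-sided limits of $\mu$ at $s_i$ are orthogonal to $\Pi_i$, while $\xi(s_i)\in\Pi_i$. Hence $(\mu\cdot\xi)'$ has integral zero over each component.
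\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-four}]
The conditions $\xi(s_i)\in\Pi_i$, $i=1,\dots,z$, define a subspace of codimension $z$ in $W^{1,2}_0$. Each element of this subspace is a $W^{1,2}$-limit of functions which vanish near $0$ and $1$ and which coincide near each $s_i$ with a constant linear combination of $J_1,J_2,J_3$. Proposition~\ref{prop-Picone} applies to such functions. Thus $\Psi\geq0$ on the subspace, and $\ind R\leq z$.

Now let $z\geq5$. Choose $a^i\in\R^3\setminus\{0\}$ with $\sum_ka^i_kJ_k(s_i)=0$. By Proposition~\ref{prop-vert}(ii) we can take $a^{i+2}=a^i$. For $x\in\R^z$ satisfying
\begin{equation}\label{parity}
\sum_{i\ \rm odd}x_i=\sum_{i\ \rm even}x_i=0
\end{equation}
we set
\[
y(s):=\sum_{s_i<s}x_ia^i,\qquad \xi_x:=\sum_ky_kJ_k .
\]
The function $\xi_x$ is continuous and piecewise smooth, and it vanishes outside $[s_1,s_z]$. Proposition~\ref{prop-Picone} gives $\Psi(\xi_x)=0$. By \eqref{EL} we have $\xi_x\times t=y_1t'+y_2m'$, so
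\[
\int\xi_x\times t=-\sum_ix_i\bigl(a^i_1t(s_i)+a^i_2m(s_i)\bigr).
\]
The scalar product of the $i$-th bracket with $n$ depends only on the parity of $i$. Therefore \eqref{parity} implies that this integral is orthogonal to $n\neq0$, and two further linear conditions on $x$ make it vanish. We obtain a space $V$ of test functions with $\Psi=0$ on $V$, parametrized by a space of vectors $x$ of dimension at least $z-4$.

If $x_i\neq0$, then $\cB\xi_x$ has a jump at $s_i$. Indeed, $J:=\sum_ka_k^iJ_k$ solves the Jacobi equation, $J(s_i)=0$, and $J\not\equiv0$ because $u'\not\equiv0$; hence $\cB J(s_i)\ne0$. This shows that $\dim V\geq z-4$. It also shows that $V$ meets the kernel of $\Psi$ on the test functions trivially: an element $\xi$ of that kernel solves $(\cB\xi)'=n\times(\xi\times t)+\delta n\times t$ for some $\delta n\in\R^3$, so $\cB\xi$ is continuous.

Consequently, for a basis $\xi^{(i)}$ of $V$ there are test functions $\eta^{(k)}$ with $\Psi(\xi^{(i)},\eta^{(k)})=-\delta_{ik}$. The matrix of $\Psi$ on the vectors $\xi^{(i)}+\eps\eta^{(i)}$ is $-2\eps\,{\rm Id}+O(\eps^2)$, which is negative definite for small $\eps>0$.
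\end{proof}

\begin{remark}
The number four is optimal. Theorem~\ref{thm-min} provides stable rings with four vertices. If we cut such a ring at a point which is not a vertex and clamp the ends, we get a minimizer with $z=4$.
\end{remark}

\section{Index of a twisted ring}\label{sec-index}

From now on $\Phi$ is given by \eqref{Phi}. For a non-circular closed solution we set
\begin{equation}\label{sigma}
\rho:=\frac ND\in(0,3],\qquad \sigma:=1+\rho=1+\frac{3\int(n\cdot t)^2}{|n-\tau\,t\times t'|^2}.
\end{equation}
Recall that the denominator does not depend on $s$.

\begin{theorem}\label{thm-index}
Let $R$ be a non-circular critical point of $\Phi$ in $\cM_\ell$ with $2q$ vertices. Then $q\geq2$ and
\[
\ind R=\begin{cases}2q-4&\hbox{if }c\geq\sigma,\\ 2q-3&\hbox{if }c<\sigma.\end{cases}
\]
\end{theorem}

We will deform the given solution to a circle through closed solutions, and show that the second variation at fixed $W$ has no kernel along the way, apart from the symmetries. The deformation is governed by the following system for $X:=(\tau,b,G,N)$ in the open set $U:=\{N>0,\ D>0\}$:
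\begin{equation}\label{flow}
\dot\tau=-1-\rho,\qquad \dot b=2\tau,\qquad \dot G=2\tau^2-b,\qquad \dot N=3j+3\rho G .
\end{equation}
Here the dot means $d/dw$, and $j,f,D,\rho$ are functions of $X$ by \eqref{GND} and \eqref{sigma}. We write \eqref{flow} as $\dot X={\mathcal V}(X)$. It implies
\begin{equation}\label{flow2}
\frac{dj}{dw}=-\rho b,\qquad \tau\dot f=2(1-\rho)f,\qquad \dot D=2j+2(\rho-1)G+2\tau^3 .
\end{equation}

\begin{proposition}\label{prop-key}
Let $(\delta t,\delta m,\delta n)$ be a $1$-periodic solution of the linearization of \eqref{top} at a non-circular closed solution; in particular, $t\cdot\delta t=0$ and $\int\delta t=0$. Then $\delta X=\delta W\,{\mathcal V}(X)$, where $\delta W=\delta W(\delta t)$.
\end{proposition}

\begin{proof}
We use the well known Lax form of \eqref{top}. For $\lambda\in\R$, the vector $M:=\lambda^2t-\lambda m+n$ satisfies $M'=\lambda\,t\times M$, and
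\[
P(\lambda):=|M|^2=\lambda^4-2\tau\lambda^3+h\lambda^2-2j\lambda+f .
\]
For large $\lambda$ set $p:=M/\sqrt P$. Then $p'=\lambda t\times p$, hence
\[
(\delta p)'=\lambda t\times\delta p+\lambda\,\delta t\times p,\qquad (p_\lambda)'=\lambda t\times p_\lambda+t\times p .
\]
Since $\delta p$ and $p_\lambda$ are orthogonal to the unit vector $p$, it follows that
\[
\det(p,\delta p,p_\lambda)'=\lambda\,\delta t\cdot p_\lambda-t\cdot\delta p .
\]
We integrate over a period and add $\int\delta t\cdot p$ to get
\[
\delta\int t\cdot p=\partial_\lambda\Bigl(\lambda\int\delta t\cdot p\Bigr).
\]
Now $\int t\cdot M=\lambda^2-\tau\lambda+n\cdot\int t$, and the last term vanishes together with its variation. By \eqref{dW}, $\int\delta t\cdot M=\lambda\,\delta W$. Therefore $\delta\bigl((\lambda^2-\tau\lambda)P^{-1/2}\bigr)=\delta W\,\partial_\lambda(\lambda^2P^{-1/2})$, that is,
\[
-P\,\delta\tau-\tfrac12(\lambda-\tau)\,\delta P=(-\tau\lambda^3+h\lambda^2-3j\lambda+2f)\,\delta W .
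\]
This is an identity between polynomials. Put $\theta:=\delta W+\delta\tau$, and note that $\delta h=\delta b+2\tau\,\delta\tau$. The coefficients of $\lambda^3,\lambda^2,\lambda^1,\lambda^0$ give, successively,
\begin{gather*}
\delta b=2\tau\,\delta W,\qquad \delta j=b\theta,\qquad \delta f=2j\,\delta W+(4j-2\tau b)\theta,\\
\tau\,\delta f=2f(\theta+\delta W).
\end{gather*}
The last two equations imply $D\theta=-N\,\delta W$, so $\theta=-\rho\,\delta W$. The formulas for $\delta\tau$, $\delta G$ and $\delta N$ follow by substitution.
\end{proof}

At a non-circular closed solution we set
\[
T_0:=\{v\in T:\delta W(v)=0\},\qquad K:=\{a\times t+\alpha t':a\in\R^3,\ \alpha\in\R\},
\]
and we denote by $I$ the index of $Q$ in $T_0$. The space $K$ consists of the infinitesimal symmetries. It lies in $T_0$ and in the kernel of $Q$ in $T$.

\begin{proposition}\label{prop-local}
Consider a non-circular closed solution, and let $w_0\in\R$ represent $W(t)$.

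{\rm(i)} We have $T_0\neq T$ and $\dim K=4$, and $K$ is the kernel of $Q$ in $T_0$.

{\rm(ii)} The solution belongs to a smooth curve of closed solutions $(t^w,m^w,n^w)$, defined for $w$ near $w_0$, with $W(t^w)\equiv w$. Along this curve $X$ solves \eqref{flow}, and $q$ and $I$ are constant.

{\rm(iii)} The function $v^*:=\partial_wt^w|_{w=w_0}\in T$ satisfies $\delta W(v^*)=1$, and $Q(v^*,v)=-\sigma\,\delta W(v)$ for all $v\in T$.
\end{proposition}

\begin{proof}
(i) If $T_0=T$, then $t\times t'=a-(a\cdot t)t$ for a constant vector $a$, hence $t'=a\times t$. The same equation holds for some $a$ if $\dim K<4$. Since $\int t=0$, it would make the centerline a circle.

Let $v$ be in the kernel of $Q$ in $T_0$. There are multipliers $\delta\tau,\delta n$ such that $Q(v,\eta)=\delta\tau\,\delta W(\eta)+\delta n\cdot\int\eta$ for all periodic $\eta\perp t$. This is the weak form of the linearization of $(t\times t'+\tau t)'=n\times t$. Thus $\delta t=v$ is part of a solution as in Proposition~\ref{prop-key}, with $\delta W=0$, and we conclude that
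\[
\delta\tau=\delta h=\delta j=\delta f=0 .
\]
Choose $s_0$ with $u'(s_0)\neq0$. After subtracting a multiple of $(t',m',0)$ we may assume $\delta u(s_0)=0$. The vectors $t,m,n$ form a basis at $s_0$, and by \eqref{integrals} all their scalar products have zero variation there. Hence $(\delta t,\delta m,\delta n)=(a\times t,a\times m,a\times n)$ at $s_0$ for some $a$. By uniqueness for the linearized system this holds for all $s$.

(ii) Let $\Sigma$ be the set of $\tilde t\in\cT$ such that $\tilde t-t$ is $L^2$-orthogonal to $K$. By (i), $t$ is a regular point of $W$ on $\Sigma$, and the Hessian of $B$ on $\Sigma\cap\{W\equiv w_0\}$ at $t$ has trivial kernel and index $I$. It is a compact perturbation of a coercive form, so it is invertible. The Implicit Function Theorem gives a smooth curve of nondegenerate critical points $t^w$ of $B$ on $\Sigma\cap\{W\equiv w\}$, all of index $I$.

Each $t^w$ is a critical point of $B-\tau^wW-n^w\cdot\int t-\int k^w\cdot t$ for some multipliers $\tau^w$, $n^w$ and $k^w\in K$. In particular, it is smooth in $s$. Testing with $a\times t^w+\alpha(t^w)'$, we see that $k^w$ is orthogonal to all these functions. They form a four-dimensional space which is $L^2$-close to $K$, so $k^w=0$. Thus we have a curve of closed solutions. Its derivative satisfies the assumptions of Proposition~\ref{prop-key} with $\delta W=1$, which gives \eqref{flow}. The number $q$ is constant because the zeros of $u'$ are simple.

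(iii) Differentiate the equation $\delta B-\tau^w\delta W-n^w\cdot\int\delta t=0$ with respect to $w$, and use $\dot\tau=-\sigma$.
\end{proof}

\begin{proposition}\label{prop-global}
{\rm(i)} Non-circular closed solutions with the same $X$ are equivalent.

{\rm(ii)} The curve in Proposition~\ref{prop-local} extends to a continuous curve of non-circular closed solutions on the whole interval $(w_-,w_+)$ where the solution of \eqref{flow} exists in $U$. On this interval $W(t^w)\equiv w$, and $q$ and $I$ are constant.

{\rm(iii)} The interval is bounded, and $X$ has limits at $w_\pm$. Every sequence $w_i\to w_\pm$ has a subsequence along which the solutions converge smoothly to a $k_\pm$-fold circle. Moreover,
\begin{equation}\label{ends}
1\leq k_\pm<q,\qquad \tau(w_\pm)=\mp2\pi\sqrt{q^2-k_\pm^2}.
\end{equation}
\end{proposition}

\begin{proof}
(i) Since $\int u=0$, there is a point where $u=0$ and $u'>0$. At this point $X$ determines the Gram matrix of the basis $t,m,n$, and $u'>0$ determines its orientation.

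(ii) A bound on $X$ gives bounds on $n$ and $m$ by \eqref{integrals}. So closed solutions with bounded $X$ have smoothly convergent subsequences, and the limit is non-circular exactly when its $N$ is positive. Hence the set of $w\in(w_-,w_+)$ for which $X(w)$ belongs to a non-circular closed solution is closed. It is open by Proposition~\ref{prop-local}. By (i), the local curves can be joined after rotations and shifts.

(iii) Since $b>0$ and $\ddot b<-2$, the interval is bounded. Since $0<\rho\leq3$, equations \eqref{flow} show successively that $\tau,b,G,N$ have bounded derivatives, so they have limits. These limits are not in $U$, and $N\leq3D$, so $N(w_\pm)=0$. Thus the limiting solutions are circles, and \eqref{circle} holds at $w_\pm$.

By \eqref{u} and \eqref{ND}, the functions $\varphi:=u/\max|u|$ satisfy
\[
\varphi''+h\varphi=3u\varphi-3\int u\varphi\to0\qquad\hbox{uniformly as }w\to w_\pm .
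\]
A subsequence converges in $C^2$ to a nontrivial periodic solution of $\varphi''+h(w_\pm)\varphi=0$, where $h(w_\pm)>0$. The derivative of this limit has only simple zeros, hence exactly $2q$ of them. Therefore
\[
(2\pi k_\pm)^2+\tau(w_\pm)^2=h(w_\pm)=(2\pi q)^2 .
\]

It remains to find the signs. Suppose that $\tau(w_-)\leq0$. If $\tau(w_-)<0$, then $\dot N\to3b(w_-)\tau(w_-)<0$ as $w\to w_-$. If $\tau(w_-)=0$, then $j(w_-)=G(w_-)=0$, and \eqref{flow}, \eqref{flow2} give $j<0$ and $G<0$ near $w_-$. In both cases $\dot N<0$ near $w_-$, which contradicts $N>0=N(w_-)$. Hence $\tau(w_-)>0$. The map $(t,m,n)\mapsto(-t,m,-n)$ preserves closed solutions and induces the symmetry
\begin{equation}\label{mirror}
(w,\tau,b,G,N)\mapsto(-w,-\tau,b,-G,N)
\end{equation}
of \eqref{flow}. So we also have $\tau(w_+)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-index}]
We have $q\geq2$ by \eqref{ends}. By Proposition~\ref{prop-local}(iii), the splitting $T=T_0\oplus\R v^*$ is orthogonal for $Q+c\,(\delta W)^2$, and this form has the value $c-\sigma$ at $v^*$. Hence $\ind R=I$ if $c\geq\sigma$, and $\ind R=I+1$ otherwise. We have to show that $I=2q-4$. Note that $I$ does not depend on $c$.

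Take $c>\sigma$, and shift $s$ so that $0$ is not a vertex. The test functions of the clamped problem are test functions for the ring, so Theorem~\ref{thm-four} gives $I\geq2q-4$.

At each point of the curve from Proposition~\ref{prop-global}, we have $Q\leq0$ on the sum of $K$, $\R v^*$ and a maximal negative subspace of $T_0$. This sum has dimension $I+5$. Choose an $L^2$-orthonormal basis in it, and let $w\to w_-$ along a sequence as in Proposition~\ref{prop-global}(iii). Since $Q\leq0$, the basis vectors are bounded in $W^{1,2}$. Along a subsequence they converge weakly in $W^{1,2}$ and uniformly. Their limits are orthonormal and belong to the space $T$ of the limiting circle. By lower semicontinuity, $Q\leq0$ on their span. Proposition~\ref{prop-circle} now gives $I+5\leq2q+1$.
\end{proof}

\begin{remark}
The closed elasticae are the closed solutions with $\tau=0$, and then $Q$ is the Hessian of $B$ on $\cT$. The proof shows that a non-circular closed elastica in $\R^3$ with $2q$ vertices has index exactly $2q-3$ for the bending energy. This sharpens the instability theorem of \cite{LS85}.
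\end{remark}

\section{Weak, strong and global minimizers}\label{sec-min}

By Theorem~\ref{thm-index}, a non-circular minimizer has exactly four vertices. We first describe these solutions.

\begin{proposition}\label{prop-primary}
Up to equivalence, the non-circular closed solutions with four vertices form one curve $t^w$, $0<w<4\pi$, with $W(t^w)\equiv w$. It has the following properties.

{\rm(i)} At both ends it tends, up to equivalence, to the once covered circle. Its function $X$ is the solution of \eqref{flow} with $0<\rho\leq3$ and
\begin{equation}\label{init}
X(0+)=(2\sqrt3\pi,\,4\pi^2,\,0,\,0).
\end{equation}
The functions $b,N,\sigma$ are even about $w=2\pi$, and $\tau,G,j$ are odd. The solution $t^{2\pi}$ is Euler's planar figure eight.

{\rm(ii)} The function $\sigma$ is strictly increasing on $(0,2\pi]$, with $\sigma(0+)=11/8$ and $\sigma(2\pi)=2$. Moreover, $b<12\pi^2$.

{\rm(iii)} For $w\neq2\pi$ the centerline is non-planar, embedded and unknotted.
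\end{proposition}

The existence of this family and its single self-intersecting member are known from \cite{IS}. We prove (i) here, and (ii) and (iii) in the Appendix.

\begin{proof}[Proof of Proposition~\ref{prop-primary}{\rm(i)}]
Euler's figure eight is a closed solution with $\tau=0$. Its signed curvature runs through one period of a multiple of the function cn, so it has four vertices. Thus curves with $q=2$ exist. For any such curve, \eqref{ends} gives $k_\pm=1$ and $\tau(w_\pm)=\mp2\sqrt3\pi$. By \eqref{circle} we have $w_\pm\in4\pi\Z$, so we may assume $w_-=0$, and then \eqref{init} holds. Since $\dot\tau<-1$, we get $w_+<4\sqrt3\pi<8\pi$. Hence $w_+=4\pi$.

We show that there is only one solution of \eqref{flow} in $U$ with $\rho\leq3$ satisfying \eqref{init}. By \eqref{flow} and \eqref{flow2}, any such solution satisfies
\begin{equation}\label{start}
\dot N(0+)=3\tau b|_{w=0},\qquad \dot D(0+)=2\tau(b+\tau^2)|_{w=0}>0 .
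\end{equation}
So $|G|+N\leq Cw$ and $D\geq w/C$ for small $w$, where $C$ denotes various constants. Let $\Delta$ denote the difference between two solutions, and set
\[
d(w):=\sup_{0<x\leq w}\Bigl(|\Delta\tau|+|\Delta b|+\frac{|\Delta G|+|\Delta N|}{x}\Bigr)(x)<\infty .
\]
Then $|\Delta\rho|\leq Cd$. The first two equations in \eqref{flow} give $|\Delta\tau|+|\Delta b|\leq Cwd$, and the last two then give $|\Delta\dot G|+|\Delta\dot N|\leq Cwd$. Hence $d\leq Cwd$, so $d=0$ for small $w$, and the solutions coincide.

By Proposition~\ref{prop-global}(i), the curve is unique up to equivalence. The parities follow from uniqueness and \eqref{mirror}. Finally, $\tau$ vanishes only at $w=2\pi$, so the figure eight lies there.
\end{proof}

Let $t^0$ be the tangent of the once covered circle. We extend $t^w$ and $\sigma(w)$ periodically with period $4\pi$, and set
\[
E(w):=B(t^w).
\]
The function $E$ is continuous and even, with $E(0)=2\pi^2$ and $E<6\pi^2$. By \eqref{flow},
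\begin{equation}\label{E}
\dot E=\tau,\quad \ddot E=-\sigma\quad\hbox{on }(0,4\pi),\qquad \dot E(0\pm)=\pm2\sqrt3\pi .
\end{equation}

\begin{theorem}\label{thm-ineq}
If $t\in\cT$ and $W(t)\equiv w$, then $B(t)\geq E(w)$. Equality holds if and only if $t$ is equivalent to $t^w$.
\end{theorem}

\begin{proof}
The set $\{t\in\cT:W(t)\equiv w\}$ is nonempty and weakly sequentially closed, so $B$ has a minimizer $t$ in it, and $B(t)\leq E(w)<6\pi^2$. If $t$ is the tangent of a $k$-fold circle, then $B(t)=2\pi^2k^2$, hence $k=1$ and $w\equiv0$. Otherwise the constraint is regular at $t$, as in the proof of Proposition~\ref{prop-local}(i). Then $t$ comes from a non-circular closed solution with $Q\geq0$ in $T_0$. So $2q-4=I=0$, and Proposition~\ref{prop-primary} shows that $t$ is equivalent to $t^w$.
\end{proof}

Given $c$ and $\ell$, let $R^w\in\cM_\ell$ be the ring with tangent $t^w$ and constant twist rate $\ell-w$, where $w\in\R$. Its energy is
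\[
F(w):=E(w)+\frac c2(\ell-w)^2 .
\]

\begin{theorem}\label{thm-min}
Let $c>0$ and $\ell\in\R$.

{\rm(i)} A ring is a weak minimizer in $\cM_\ell$ if and only if it is equivalent to $R^w$ for a local minimizer $w$ of $F$. It is then a strong minimizer. It is a global minimizer if and only if $w$ is a global minimizer of $F$.

{\rm(ii)} A critical point of $\Phi$ in $\cM_\ell$ is stable exactly in the following cases:
\begin{itemize}
\item[(a)] it is a once covered circle, and $|\tau|<2\sqrt3\pi$;
\item[(b)] it is a once covered circle, $|\tau|=2\sqrt3\pi$, and $c>11/8$;
\item[(c)] it has exactly four vertices, and $c>\sigma$;
\item[(d)] it is the once covered figure eight, and $c=2$.
\end{itemize}
In particular, no knotted ring is stable. Stable non-planar rings exist if and only if $c>11/8$.

{\rm(iii)} If $c\geq2$, then $\cM_\ell$ contains exactly one stable ring up to equivalence.

{\rm(iv)} If $|\ell|<2\pi$, then the global minimizer is unique up to equivalence. It is a circle if $c|\ell|\leq2\sqrt3\pi$, and it is non-planar otherwise.
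\end{theorem}

\begin{proof}
(i) By \eqref{split} and Theorem~\ref{thm-ineq},
\begin{equation}\label{lower}
\Phi(R)\geq F(w(R))\qquad\hbox{for all }R\in\cM_\ell,
\end{equation}
with equality exactly when $R$ is equivalent to $R^{w(R)}$. This proves the assertion on global minimizers.

Let $w$ be a local minimizer of $F$. Suppose that $R_i\in\cM_\ell$ converge uniformly to $R^w$ and that $\Phi(R_i)<\Phi(R^w)$. Then they converge weakly in $W^{1,2}$. Since $\chi=(Re_1)'\cdot Re_2$, we get $w(R_i)\to w$, which contradicts \eqref{lower}. Thus $R^w$ is a strong minimizer.

Conversely, a weak minimizer is an equilibrium of index zero. Its twist rate is constant. By Proposition~\ref{prop-circle}, Theorem~\ref{thm-index} and Proposition~\ref{prop-primary}, it is equivalent to some $R^w$. As $\tilde w\to w$, suitable rings equivalent to $R^{\tilde w}$ converge to it in $C^1$. Hence $w$ is a local minimizer of $F$.

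(ii) By (i), it remains to examine the critical points of the form $R^w$. For a circle we may assume $w=0$, after changing $\ell$ by a multiple of $4\pi$. Then $\tau=c\ell$, and $\dot F(0\pm)=\pm2\sqrt3\pi-\tau$ by \eqref{E}. This settles the case $|\tau|\neq2\sqrt3\pi$. If $|\tau|=2\sqrt3\pi$, then one of the one-sided derivatives vanishes, and the other has the sign required for a minimum. In a punctured neighbourhood of $0$, the function $\ddot F=c-\sigma$ is positive if $c>11/8$ and negative if $c\leq11/8$.

If $R^w$ is a critical point with $w\notin4\pi\Z$, then $\dot F(w)=0$ and $\ddot F=c-\sigma$ near $w$. This settles the case $c\neq\sigma(w)$. Let $c=\sigma(w)$. If $w\not\equiv2\pi$, then $\ddot F$ changes sign at $w$ by Proposition~\ref{prop-primary}(ii), so $F$ is strictly monotone near $w$. If $w\equiv2\pi$, then $c=2$ and $\ddot F>0$ on both sides of $w$. The last two assertions follow from Proposition~\ref{prop-primary}(ii),(iii).

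(iii) If $c\geq2$, then $F$ is coercive and strictly convex, since $\dot E$ jumps upwards at the points of $4\pi\Z$.

(iv) The case $\ell=0$ is clear, and by symmetry we may assume $0<\ell<2\pi$. If $w\notin[0,2\pi]$, then replacing $w$ by $\operatorname{dist}(w,4\pi\Z)$ preserves $E$ and strictly decreases $|\ell-w|$. So all global minimizers of $F$ lie in $[0,2\pi]$. On this interval $\dot F$ is strictly concave, and $\dot F(2\pi)=c(2\pi-\ell)>0$. If $\dot F(0+)=2\sqrt3\pi-c\ell\geq0$, then $\dot F>0$ on $(0,2\pi]$. Otherwise $\dot F$ has exactly one zero in $(0,2\pi)$, and this zero is the minimizer.
\end{proof}

\begin{remark}
A homogeneous isotropic wire of circular cross section with Poisson ratio $\nu\geq0$ has $c=1/(1+\nu)\leq1$. For such a wire the circle is the only stable ring without self-contact, however the ends are twisted. For every $c$, a knotted equilibrium has $q\geq3$, so its index is at least two.
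\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop-primary}{\rm(ii)}]
By \eqref{init} and \eqref{start}, $\rho(0+)=3/8$. At $w=2\pi$ we have $\tau=G=j=0$, hence $\rho=1$. Since $\tau$ and $j$ decrease, they are positive on $(0,2\pi)$. On this interval $\ddot G=4\tau\dot\tau-2\tau<0$, and $G$ vanishes at both ends, so $G>0$. Therefore
\[
r:=\frac1\rho-1=\frac{\tau G}{N}>0\qquad\hbox{on }(0,2\pi).
\]
Set $Y:=N\dot r$. Using \eqref{flow}, \eqref{flow2}, $r\rho=1-\rho$ and $\dot\rho=-\rho^2\dot r$, we find
\begin{align*}
Y&=2\tau^3-\tau b-(4-2\rho)G-3rj,\\
\dot Y&=Z-(2\rho^2G+3j)\,\dot r,\qquad\hbox{where }\ Z:=(8-4\rho)b-(16+2\rho)\tau^2 .
\end{align*}
In particular, $Y(2\pi)=0$.

Suppose that $Y>0$ somewhere in $(0,2\pi)$, and let $(w_1,w_2)\subset(0,2\pi)$ be a maximal interval on which $Y>0$. Then $Y(w_2)=0$, so $Z(w_2)=\dot Y(w_2)\leq0$. On $(w_1,w_2)$ the functions $\rho\in(0,1)$ and $\tau^2$ decrease, while $b$ increases. Hence $Z$ increases there. It follows that $Z<0$ and $\dot Y<0$ on $(w_1,w_2)$. Thus $Y$ is bounded away from zero near $w_1$, and maximality forces $w_1=0$. Since $N\leq Cw$, we obtain $\dot r\geq1/(Cw)$ near $0$. Then $r\to-\infty$ as $w\to0+$, which contradicts $r>0$.

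So $\rho$ is nondecreasing on $(0,2\pi]$. It is non-constant, and it is analytic because $\mathcal V$ is analytic in $U$. Hence it is strictly increasing. Finally, $\sigma<2$ on $(0,2\pi)$ gives $\tau(w)<2(2\pi-w)$ there, and so
\[
b\leq b(2\pi)=4\pi^2+2\int_0^{2\pi}\tau\,dw<12\pi^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-primary}{\rm(iii)}]
By \eqref{mirror} we may assume $0<w<2\pi$. The centerline is non-planar, since planar curves have $W\in2\pi\Z$.

We first show that
\begin{equation}\label{tf}
\tau\sqrt f>j>0\qquad\hbox{on }(0,2\pi).
\end{equation}
By \eqref{flow2}, $f$ increases on this interval. Hence $2\sqrt f\geq2\sqrt{f(0+)}=8\sqrt3\pi^2>12\pi^2>b$. Using \eqref{flow} and \eqref{flow2} again, we get
\[
\frac d{dw}\bigl(\tau\sqrt f-j\bigr)=-\rho\,(2\sqrt f-b)<0 .
\]
Since $\tau=j=0$ at $w=2\pi$, inequality \eqref{tf} follows.

Place a vertex at $s=0$. Then $u$ is even, has period $\frac12$, is strictly monotone on $[0,\frac14]$, and has mean zero on that interval. Consequently,
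\[
x(s):=n\cdot(\gamma(s)-\gamma(0))=\int_0^su
\]
is odd, has period $\frac12$, and vanishes only on $\frac14\Z$.

Suppose that $\gamma(s_1)=\gamma(s_2)$ for two distinct points of $\R/\Z$. Since $m-n\times\gamma$ is constant, we have $m(s_1)=m(s_2)$, and then $u(s_1)=u(s_2)$ by \eqref{integrals}. Thus $s_2\equiv\pm s_1$ modulo $\frac12$. If the minus sign holds, then $x(s_1)=x(s_2)=-x(s_1)$, so $s_1\in\frac14\Z$ and the plus sign holds too. Hence $s_2=s_1+\frac12$ in $\R/\Z$, and the rotation $S$ from Proposition~\ref{prop-vert} fixes both $n$ and $m(s_1)$.

This rotation is not the identity. Otherwise the solution would have period $\frac12$, and rescaling would produce a closed solution with $q=1$, contrary to \eqref{ends}. So $m(s_1)$ is parallel to $n$, and
\[
\tau\leq|m(s_1)|=j/\sqrt f,
\]
which contradicts \eqref{tf}.

The centerlines for $0<w<2\pi$ are therefore embedded. They depend continuously on $w$ in $C^1$, and for small $w$ they are $C^1$-close to a once covered circle. Hence they are unknotted.
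\end{proof}

\end{document}
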